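\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\w}{\omega}
\newcommand{\wbar}{\bar{\w}}
\newcommand{\G}{\Gamma}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\spanof}[1]{\langle #1\rangle}
\newcommand{\sset}{\subseteq}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\SL}{{\rm SL}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{On the complex reflection groups of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every finite tree defines a group generated by complex reflections of
order~3, acting on a lattice over the Eisenstein integers. For the tree
$Y_{555}$ it is known to be the whole isometry group of a lattice of
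signature $(13,1)$. We treat all the trees that properly contain $Y_{555}$.
If the lattice has two or more negative directions, the group consists of
all isometries acting trivially on the discriminant group. Otherwise it is
Zariski dense but has infinite index. We also show that only finitely many
trees give finite-covolume groups on complex hyperbolic spaces.
\end{abstract}

\maketitle

Write $Y_{a_1\dots a_k}$ for the tree made of a central node and $k$ arms,
having $a_1,\dots,a_k$ further nodes. Basak \cite{basak} proved that sixteen
triflections (complex reflections of order~3), arranged according to
$Y_{555}$, generate the isometry group of an Eisenstein lattice $L_{13,1}$.
Allcock \cite{y555} found a proof that needs no computer. The theorem is a
first step toward Allcock's conjecture relating this group to the monster
\cite{monstrous}, and Allcock and Basak have since lifted the generators to
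the associated braid-like group \cite{AB}. Basak and McCammond \cite{BM}
construct Lorentzian lattices from other graphs, and note that 13 remains the
largest dimension in which an arithmetic complex hyperbolic reflection group
is known. Here we determine what happens to the $Y_{555}$ theorem when the
tree is enlarged in an arbitrary way. It extends to every enlargement of
higher real rank, and fails for every enlargement of real rank one.

To say this precisely, let $\w=e^{2\pi i/3}$, $\E=\Z[\w]$ and
$\theta=\w-\wbar=i\sqrt3$. Given a finite tree $T$, orient its edges and form
the Hermitian $\E$-module with a basis vector $r_v$ of norm~3 for each
node~$v$. We take $\ip{r_v}{r_w}=\theta$ if there is an edge from $v$ to $w$,
and $\ip{r_v}{r_w}=0$ for distinct unjoined nodes. Let $L_T$ be the quotient
by the radical, and $(p,q)$ its signature. Let $\G_T$ be the group generated
by the triflections in the $r_v$; it is a quotient of the Artin group of $T$.
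A different orientation only changes the signs of some $r_v$. The group
$\G_T$ lies in the finite-index subgroup $\aut^*L_T$ of $\aut L_T$ that acts
trivially on the discriminant group $\theta L_T'/L_T$, where $L_T'$ is the
dual lattice. For $Y_{555}$ the discriminant group is trivial. We call $\G_T$
\emph{thin} if it has infinite index in $\aut L_T$ and Zariski dense image in
${\rm PU}(p,q)$.

An $n$-chain is a path with $n$ nodes. The \emph{branches} at a node $v$ are
the components of $T-v$. We call $v$ a \emph{hub} if each of its branches is
$Y_{111}$ or a chain with at most 5 nodes.

\begin{theorem}
\label{thm-main}
Let $T$ be a finite tree and $(p,q)$ the signature of $L_T$.
\begin{enumerate}
\item If $q\geq2$ and $T$ contains a $10$-chain, then $\G_T=\aut^*L_T$.
\item If $T\neq Y_{1111}$ has a hub of valence at least $4$, then $q=1$ and
$\G_T$ is thin.
\item Every tree properly containing $Y_{555}$ satisfies the hypotheses of
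either {\rm(1)} or {\rm(2)}.
\item Every tree with $q=1$ and more than $20$ nodes satisfies the
hypotheses of {\rm(2)}.
\end{enumerate}
\end{theorem}

For example, lengthening an arm of $Y_{555}$ gives $Y_{556}$, whose group is
the whole isometry group of a lattice of signature $(14,2)$. Attaching the
new node at the center instead gives a thin subgroup of ${\rm U}(14,1)$. The
tree $Y_{5555}$ defines $L_{17,1}$, the next lattice in the series $L_{5,1}$,
$L_{9,1}$, $L_{13,1}$, but its group is thin too.

Part (1) is an analogue of the theorems of Ebeling \cite{ebeling} and Janssen
\cite{janssen} on symmetric and skew-symmetric vanishing lattices.
Theorem~\ref{thm-12-chain} below is a version of it for diagrams that need
not be trees. When $T$ is a chain with at least 12 nodes, $\G_T$ comes from
the Burau representation at a primitive sixth root of unity, and finiteness
of the index is due to Venkataramana \cite{venky}. For thin subgroups of
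Picard modular groups in ${\rm PU}(2,1)$, see Paupert and Wells \cite{PW}.
Our proof of (2) uses theta functions to construct a nonconstant
$\G_T$-invariant plurisubharmonic function on complex hyperbolic space.

Section~\ref{sec-lattices} fixes notation, and section~\ref{sec-trees}
contains the combinatorics behind (3) and (4). We prove (1) in
section~\ref{sec-generation}. The invariant function is built in
section~\ref{sec-function} and used in section~\ref{sec-thin} to finish the
proof. No step relies on a computer.

\section{Eisenstein lattices}
\label{sec-lattices}

Our conventions follow \cite{y555}. Hermitian forms are linear in the first
variable, and the norm of $x$ is $|x|^2=\ip{x}{x}$. By a lattice we mean a
free $\E$-module $L$ of finite rank with a nondegenerate Hermitian form
taking values in $\theta\E$. Its norms then lie in $3\Z$. We put
\[
L^\#=\theta L'=\{x\in L\otimes\C:\ip{x}{L}\sset\theta\E\},
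\]
and write $\aut^*L$ for the group of isometries acting trivially on $L^\#/L$.
A root is a lattice vector $r$ of norm~3. Its triflection
\begin{equation}
\label{eq-triflection}
R_r(x)=x+(\w-1)\frac{\ip{x}{r}}{3}\,r=x+\wbar\,\frac{\ip{x}{r}}{\theta}\,r
\end{equation}
lies in $\aut^*L$ and has determinant $\w$. We call roots $r,r'$
\emph{joined} if $|\ip{r}{r'}|^2=3$. Then $R_r$ and $R_{r'}$ satisfy the
braid relation, so $R_rR_{r'}$ sends $r$ to a unit multiple of $r'$. A chain
of roots is a sequence in which consecutive roots are joined and all other
pairs are orthogonal. Multiplying them by units, we can arrange that
$\ip{r_i}{r_{i+1}}=\theta$.

We need some standard facts about the lattice spanned by a 4-chain; see
\cite[thm.~3]{y555} and \cite{coxeter}. It is isometric to
\[
E_8^\E=\{x\in\E^4: x\bmod\theta\text{ lies in the span of }(0,1,1,1),\
(1,0,1,-1)\}.
\]
Every vector of $E_8^\E$ has a coordinate divisible by $\theta$. The four
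triflections of the chain generate $\aut E_8^\E$, the symmetry group of the
Witting polytope, which is transitive on the 240 roots. The underlying real
lattice is a scaled copy of $E_8$, so every nonnegative multiple of~3 occurs
as a norm.

A \emph{cell} in $L$ is a pair $(e,f)$ of null vectors with
$\ip{e}{f}=\theta$. Its span $H$ splits off: $L=H\oplus\Lambda$. We regard
isometries of either summand as isometries of $L$. Let $S$ be $\SL_2(\Z)$,
acting on $H$ by way of the basis $e,f$. It contains
\[
s:\quad e\mapsto f,\quad f\mapsto-e.
\]
A vector $ae+bf$ is null just when $a\bar b$ is real. So each primitive null
vector of $H$ is a unit times a primitive vector of $\Z e+\Z f$, and it
follows that $\aut H=\spanof{\w}\times S$.

For $\lambda\in\Lambda$ and $t\in\Z+\w|\lambda|^2/3$, the \emph{translation}
$P_{\lambda,t}\in\aut^*L$ is defined by
\begin{equation}
\label{eq-translation}
e\mapsto e,\qquad f\mapsto f+\lambda+te,\qquad
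z\mapsto z-\frac{\ip{z}{\lambda}}{\theta}\,e\quad(z\in\Lambda).
\end{equation}
We call $\lambda$ its vector. The condition on $t\in\E$ says that the image
of $f$ is null. The translations are exactly the isometries of $L$ that fix
$e$ and act trivially on $e^\perp/\spanof{e}$. Their vectors add under
composition, and
\begin{equation}
\label{eq-commutator}
P_{\lambda,t}P_{\mu,u}=P_{0,n}P_{\mu,u}P_{\lambda,t},
\qquad n=\bigl(\ip{\lambda}{\mu}-\ip{\mu}{\lambda}\bigr)/\theta.
\end{equation}
If $m\in\Lambda$ is a root and $b\in\E$, then evaluation at $f$ shows that
\begin{equation}
\label{eq-parallel}
R_{m+be}R_m^{-1}\text{ is a translation with vector }-\wbar\,\bar b\,m.
\end{equation}

\section{Trees and hubs}
\label{sec-trees}

The Gram matrix of the $n$-chain has eigenvalues
$3-2\sqrt3\cos\bigl(l\pi/(n+1)\bigr)$, for $1\leq l\leq n$. For $n=1,2,3,4$
it is positive definite, with determinant $3,6,9,9$. For $n=12$ it has
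signature $(10,2)$. We call the 5-chain and $Y_{111}$ \emph{affine}. Their
Gram matrices are positive semidefinite, with radicals spanned by
\begin{equation}
\label{eq-null}
r_1-\theta r_2-2r_3+\theta r_4+r_5
\qquad\text{and}\qquad
\theta r_0-r_1-r_2-r_3.
\end{equation}
In the second expression $r_0$ is the central root and
$\ip{r_i}{r_0}=\theta$ for $i>0$.

Suppose $T$ properly contains an affine tree $A$. Some node outside $A$ is
joined to exactly one node of $A$, and no coefficient in \eqref{eq-null}
vanishes. So the null vector of $A$ is nonzero in $L_T$, and $q\geq1$. A tree
with no affine subtree is a chain with at most 4 nodes. Thus the trees with
$q=0$ are $Y_{111}$ and the chains with at most 5 nodes. We call all other
trees \emph{indefinite}; a hub is a node with no indefinite branch.

\begin{lemma}
\label{lem-Y555}
If $T$ properly contains $Y_{555}$ and $q=1$, then the center $v$ of
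$Y_{555}$ is a hub of $T$ of valence at least $4$.
\end{lemma}

\begin{proof}
Given a branch at $v$, choose an arm of $Y_{555}$ that lies outside it. The
roots of the branch are orthogonal to the nonzero null vector of that arm.
Since $q=1$, their span has no vector of negative norm. So $v$ is a hub. In
particular each arm is an entire branch, and since $T\neq Y_{555}$ there is a
fourth branch.
\end{proof}

The next proof uses Neumaier's division of trees with bounded second
eigenvalue into two types \cite{neumaier}. We include the argument in the
case we need.

\begin{lemma}
\label{lem-twenty}
If $q=1$ and $T$ has more than $20$ nodes, then $T$ has a hub of valence at
least $4$.
\end{lemma}

\begin{proof}
A tree with a hub of valence at most 3 has at most 16 nodes. So we suppose
that $q=1$ and there is no hub, and show that $T$ has at most 20 nodes. At
each node choose an edge leading into an indefinite branch. There are fewer
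edges than nodes, so some edge $v_1v_2$ is chosen at both ends. Deleting it
leaves indefinite trees $T_1\ni v_1$ and $T_2\ni v_2$.

The roots of $T_1-v_1$ are orthogonal to a negative-norm vector in the span
of $T_2$, so their span contains no nonzero null vector. Therefore $T_1-v_1$
has no affine subtree, and is a union of chains with at most 4 nodes. The
same holds for $T_2-v_2$. If one of these chains $C$ is attached to $v_i$ at
its node $w$, then the projection of $r_{v_i}$ to the span of $C$ has norm
$3\det(C-w)/\det C$. The possible values are
\[
\begin{array}{c|cccc}
\text{nodes in }C&1&2&3&4\\ \hline
\text{norm of projection}&1&3/2&2\text{ or }3&3\text{ or }6
\end{array}
\]
In each case the number of nodes is at most $3/2$ times the norm.

Subtracting all these projections from $r_{v_i}$ leaves a vector $y_i$ of
some norm $-a_i$. We have $a_i\in\frac12\Z$, and $a_i>0$ because $T_i$ is
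indefinite. Also $\ip{y_1}{y_2}=\pm\theta$. Since there is no negative
definite plane, $a_1a_2\leq3$. Combining this with
$(2a_1-1)(2a_2-1)\geq0$ gives $a_1+a_2\leq13/2$. So the number of nodes is at
most $2+\frac32(a_1+3+a_2+3)<21$.
\end{proof}

\section{Generation of $\aut^*L$ by triflections}
\label{sec-generation}

We first find generators for $\aut^*L$ when $L$ has two orthogonal cells, and
then find these generators in $\G_T$. Steps 1 and 2 of the next proof are the
Hermitian form of Eichler's criterion; compare \cite[prop.~3.3]{GHS} for
quadratic forms.

\begin{lemma}
\label{lem-eichler}
Suppose $L$ contains orthogonal cells $(e,f)$ and $(e',f')$. Then $\aut^*L$
is generated by $S$, the translations \eqref{eq-translation}, and the
triflection in any one root.
\end{lemma}

\begin{proof}
Write $L=H\oplus H'\oplus\Lambda_0$, where $H'=\spanof{e',f'}$. Let $G$ be
generated by $S$ and the translations. Let $G_0$ be generated by $S$ and the
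translations with vector in $H'$; it acts trivially on $\Lambda_0$. For
$d\in\E$, the elements $P_{df',0}$ and $sP_{de',0}s^{-1}$ preserve the planes
$\spanof{e,e'}$ and $\spanof{f,f'}$. On the second plane they act by the
elementary transformations $f\mapsto f+df'$ and $f'\mapsto f'+\bar df$. So
$G_0$ contains the map $(e,f,e',f')\mapsto(e',f',-e,-f)$. Hence it contains
the copy $S'$ of $\SL_2(\Z)$ acting on $H'$, and a group of signed
permutations that is transitive on the four coordinates of $H\oplus H'$.

Step 1: \emph{every $x\in L^\#$ has a $G_0$-image orthogonal to $H$.} The
component of $x$ in $H\oplus H'$ is $ae+bf+a'e'+b'f'$, with coefficients in
$\E$, and we may suppose it is nonzero. Replace $x$ by an image for which
$|b'|$ is the least nonzero absolute value of any of the four coordinates of
any image. The maps $P_{de',0}$ and $sP_{de',0}s^{-1}$ add $\bar db'$ to $a$
and to $b$ respectively, and otherwise alter only $a'$. Since $\E$ is
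Euclidean, we can arrange that $|a|,|b|<|b'|$. Then $a=b=0$.

Step 2: \emph{primitive vectors of $L^\#$ with the same norm and the same
class modulo $L$ are $G$-equivalent.} If $x\in L^\#$ is primitive, then
$\ip{x}{L}=\theta\E$. By step~1 we may take $x\perp H$, and then some
$\lambda\in\Lambda$ has $\ip{x}{\lambda}=-\theta$. So $sP_{\lambda,t}$ sends
$x$ to $f+x$. Our two vectors may therefore be taken to be $f+z$ and $f+z'$,
with $z,z'\in\Lambda^\#$. Because $G\sset\aut^*L$, we have $z'-z\in\Lambda$.
A translation with this vector sends $f+z$ to $f+z'+ne$ for some $n\in\E$.
Comparing norms shows that $n\in\Z$, and $P_{0,-n}$ finishes the step.

Step 3: \emph{$\aut^*L=G\cdot\aut H'$.} Let $g\in\aut^*L$; we use induction
on the rank of $\Lambda_0$. If $\Lambda_0=0$ then $L^\#=L$, and by step~2 we
may suppose $ge=e$. Then $gf=P_{\lambda,t}f$ for some $\lambda$ and $t$, so
we may also suppose $gf=f$. Thus $g\in\aut H'$.

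If $\Lambda_0\neq0$, choose a primitive $x\in\Lambda_0^\#$ of nonzero norm.
By step~2 we may suppose $gx=x$. Then $g$ preserves $L_1=L\cap x^\perp$.
Since $L_1$ is primitive in $L$, each $y\in L_1^\#$ is the orthogonal
projection of some $\tilde y\in L^\#$, and
$gy-y=g\tilde y-\tilde y\in L_1$. So $g$ restricts to an element of
$\aut^*L_1$. By induction this restriction is a product of translations of
$L_1$ and elements of $S$, times an element of $\aut H'$. Each factor extends
to an element of the same kind for $L$ that fixes $x$. The product of the
extensions is $g$, which completes the induction.

The elements of $G$ have determinant~1, and $\aut H'=\spanof{\w}\times S'$
with $S'\sset G$. By step~3, the determinant maps $\aut^*L$ onto
$\spanof{\w}$ with kernel $G$. The lemma follows.
\end{proof}

Given a cell and a subgroup $\G\sset\aut L$, let $X\sset\Lambda$ be the
additive group of vectors of the translations in $\G$. If $\G$ contains
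$\aut H$, then conjugating by scalars on $H$ shows that $X$ is an
$\E$-module. In that case $\G$ also contains $P_{0,1}$, and hence every
translation whose vector lies in $X$. The technique of obtaining translations
from pairs of reflections and their commutators is Allcock's; see
\cite[sec.~3]{ch13} and \cite[lemma~8]{y555}.

\begin{lemma}
\label{lem-spread}
Suppose $m\in\Lambda$ is a root and $R_{m+be}\in\G$ for some $b\in\E$. If $X$
contains a unit multiple of $m$, or a vector $\lambda$ with
$|\ip{\lambda}{m}|^2=3$, then $X$ contains $\E m$.
\end{lemma}

\begin{proof}
Conjugation by $R_{m+be}$ acts on the vectors of translations by $R_m$, so
$R_m$ preserves $X$. By \eqref{eq-triflection}, $R_m\lambda-\lambda$ is a
unit multiple of $m$. So in either case $X$ contains $um$ for a unit $u$, and
therefore also $\w um$. These two vectors generate $\E m$ additively.
\end{proof}

\begin{theorem}
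\label{thm-10-chain}
If $T$ contains a $10$-chain and $q\geq2$, then $L_T$ contains two orthogonal
cells and $\G_T=\aut^*L_T$.
\end{theorem}

\begin{proof}
Write $\G$ for $\G_T$ and $r_1,\dots,r_{10}$ for the roots of the chain, with
$\ip{r_i}{r_{i+1}}=\theta$. The null vectors of its two halves,
\[
e=r_1-\theta r_2-2r_3+\theta r_4+r_5,\qquad
f=r_6-\theta r_7-2r_8+\theta r_9+r_{10},
\]
form a cell. The complement $\Lambda$ contains the orthogonal copies
$M=\spanof{r_1,\dots,r_4}$ and $N=\spanof{r_7,\dots,r_{10}}$ of $E_8^\E$. We
have $r_5=e+m_5$ and $r_6=f+m_6$, for roots $m_5\in M$ and $m_6\in N$.

Step 1: \emph{$\G$ contains $\aut H$, and $X$ contains $M\oplus N$.} The
triflections in all roots of $M$ lie in $\G$, so \eqref{eq-parallel} gives
$-\wbar m_5\in X$. Applying lemma~\ref{lem-spread} to $r_4$, $r_3$, $r_2$,
$r_1$ in turn shows that $M\sset X$. Taking $\lambda=\w r_1$ and $\mu=r_2$ in
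\eqref{eq-commutator} gives $P_{0,-1}\in\G$. The same argument applies to the
cell $(f,-e)$, with $r_6$ and $N$ in place of $r_5$ and $M$. So $\G$ contains
both elementary generators of $S$. Conjugation by $s$ takes the translations
for $(e,f)$ to those for $(f,-e)$ without changing their vectors. So the two
cells define the same group $X$, and $N\sset X$. Finally, a translation with
vector $-m_6$ sends $r_6$ to a root of $H$. Its triflection lies in $\G$ and
has determinant $\w$, so together with $S$ it generates $\aut H$.

Step 2: \emph{$X=\Lambda$.} We must show that $X$ contains the projection to
$\Lambda$ of every $r_v$. Deleting the edge between $r_5$ and $r_6$ divides
$T$ in two. By the symmetry between the two cells, it is enough to treat the
part $T_2$ containing $r_6$. Step~1 deals with $r_6$ and $r_7$. All roots of
$T_2-r_6$ are orthogonal to $e$. A neighbor of $r_6$ in $T_2$, other than
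$r_7$, has inner product $\pm\theta$ with $f$, so it has the form $m+be$ with
$m\in\Lambda$ and $b=\pm1$. Conjugating its triflection by the scalar $-\w$
on $H$ gives $R_{m-\w be}\in\G$. By \eqref{eq-parallel}, the product
$R_{m+be}R_{m-\w be}^{-1}$ is a translation with vector
$-\wbar(1+\wbar)bm=bm$. So $m\in X$. Every remaining node is connected within
$T_2-r_6$ to a neighbor of $r_6$. The projection $e^\perp\to\Lambda$
preserves inner products, so lemma~\ref{lem-spread} reaches these nodes one
at a time.

Step 3: \emph{$\Lambda$ contains a cell.} Since $q\geq2$, there is a lattice
vector $y$ orthogonal to $H\oplus M\oplus N$, of norm $-3n<0$. Choose
$x\in N$ of norm $3(n-1)$. Then $e'=r_1+x+y$ and $f'=r_2+\w e'$ form a cell.

Now $\G$ contains all the generators in lemma~\ref{lem-eichler}.
\end{proof}

With a slightly longer chain, the shape of the diagram no longer matters. In
the next theorem, unjoined roots outside the chain may have any inner
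products.

\begin{theorem}
\label{thm-12-chain}
Let $\Delta$ be a set of roots spanning a lattice $L$. Suppose that $\Delta$
contains a $12$-chain and is connected under the relation of being joined.
Then the triflections in $\Delta$ generate $\aut^*L$.
\end{theorem}

\begin{proof}
Let $\G$ be the group they generate, and let $K$ be the span of the chain,
which has signature $(10,2)$. By theorem~\ref{thm-10-chain}, $K$ contains
orthogonal cells spanning $H\oplus H'$, and $\G$ contains $\aut^*K$, extended
by the identity on $K^\perp$. In particular $\G$ contains $\aut H$ and the
group $G_0$ from the proof of lemma~\ref{lem-eichler}, and the $\E$-module
$H\oplus X$ contains $K$.

Suppose $r,r'\in\Delta$ are joined and $r'\in H\oplus X$. Choose $g\in G_0$
with $gr\in\Lambda$. Since $g$ changes lattice vectors only by elements of
$H\oplus H'$, it preserves $H\oplus X$. So the projection $\lambda$ of $gr'$
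to $\Lambda$ lies in $X$, and $\ip{\lambda}{gr}=\ip{r'}{r}$.
Lemma~\ref{lem-spread} gives $gr\in X$, and so $r\in H\oplus X$. By
connectedness $H\oplus X$ contains $\Delta$. Hence $X=\Lambda$, and
lemma~\ref{lem-eichler} applies.
\end{proof}

\section{An invariant function on the ball}
\label{sec-function}

In this section $k\geq4$ and $\Lambda=(E_8^\E)^k$, and we consider the
lattice $L_{4k+1,1}=H\oplus\Lambda$. Each negative line in its complex span
contains a unique vector $z+\tau e+f$, with $\tau\in\C$ and
$z=(z_1,\dots,z_k)\in(\C^4)^k$. This vector has norm $-h$, where
\[
h=2\sqrt3\,\im\tau-|z|^2 .
\]
So complex hyperbolic space, the ball of negative lines, is
$B=\{(z,\tau):h>0\}$.

\begin{theorem}
\label{thm-function}
There is a continuous plurisubharmonic function $\Psi$ on $B$ such that
\begin{enumerate}
\item[(a)] $\Psi$ is invariant under the translations, $\aut H$ and
$(\aut E_8^\E)^k$;
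\item[(b)] $\Psi(z,\tau)=0$ if some $z_i$ is $0$;
\item[(c)] $\Psi(z,\tau)>0$ if every $z_i$ is $(1,0,0,0)$ and $h\geq1$.
\end{enumerate}
\end{theorem}

The series used below was suggested by integrating the holomorphic 1-forms
that Kazhdan \cite{kazhdan} and Shimura \cite{shimura} obtained on ball
quotients from theta functions. The proof needs only classical facts, which
we now recall.

Put $c=2\pi/\sqrt3$. For an entire function $\phi$ on $\C^n$ and
$\mu\in\C^n$, define
\[
(\pi_\mu\phi)(z)=e^{-c\ip{z}{\mu}-c|\mu|^2/2}\phi(z+\mu),
\qquad
\|\phi\|(z)=|\phi(z)|\,e^{-c|z|^2/2}.
\]
Then $\|\pi_\mu\phi\|(z)=\|\phi\|(z+\mu)$ and
\begin{equation}
\label{eq-heisenberg}
\pi_\lambda\pi_\mu=e^{-ic\im\ip{\lambda}{\mu}}\,\pi_{\lambda+\mu}.
\end{equation}
In particular $\pi_\lambda$ and $\pi_\mu$ commute if
$\ip{\lambda}{\mu}\in\E$. Let $W$ be the space of entire functions $\phi$ on
$(\C^4)^k$ such that
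\begin{gather*}
\pi_\lambda\phi=(-1)^{|\lambda|^2}\phi\quad\text{for all }\lambda\in\Lambda,\\
\phi(z)=0\quad\text{whenever some }z_i\text{ lies in }\theta^{-1}E_8^\E.
\end{gather*}
Its elements are sections of a line bundle on the compact torus
$(\C^4)^k/\Lambda$, so $W$ is finite-dimensional. For $\phi\in W$ the
function $\|\phi\|$ is $\Lambda$-periodic, and integrating $\|\phi\|^2$ over
the torus makes $W$ a Hilbert space. The group $(\aut E_8^\E)^k$ preserves
$W$ and acts unitarily on it. So does $\pi_\mu$ for each
$\mu\in\theta^{-1}\Lambda$, because $\ip{\Lambda}{\mu}\sset\E$. Each
$\phi\in W$ vanishes on all the subspaces $z_i=0$, so every monomial in its
Taylor series has degree at least $k$.

Let $\sigma$ be the Weierstrass sigma function of $\E\subset\C$. Its zero set
is $\E$, and $\sigma(\w\zeta)=\w\sigma(\zeta)$. By this symmetry and
Legendre's relation, the quasi-period belonging to $b\in\E$ is $c\bar b$. So
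the functional equation of $\sigma$ reads $\pi_b\sigma=(-1)^{|b|^2}\sigma$.

\begin{lemma}
\label{lem-sigma}
Let $z^0$ be the point with every $z_i$ equal to $(1,0,0,0)$. There exists
$\phi\in W$ with $\phi(\zeta z^0)=\sigma(\zeta)^k$ for all $\zeta\in\C$.
\end{lemma}

\begin{proof}
Take the product of $\sigma$ over all $4k$ coordinates. This lies in $W$,
because $E_8^\E\sset\E^4$ and each vector of $\theta^{-1}E_8^\E$ has a
coordinate in $\E$. Apply $\pi_\mu$, where every $\mu_i$ is
$\theta^{-1}(0,1,1,1)$. Since $\sigma(\theta^{-1})\neq0$, the value of the
result at $\zeta z^0$ is a nonzero constant times $\sigma(\zeta)^k$.
\end{proof}

We also need Hecke's theta series \cite{hecke}. For $n\geq1$ and
$\alpha\in\Z/3$ put
\[
\vartheta_{n,\alpha}(\tau)=\sum_{a\in\alpha/\theta+\E}a^ne^{2\pi i|a|^2\tau}.
\]
They satisfy
\begin{equation}
\label{eq-hecke}
\vartheta_{n,\alpha}(-1/\tau)
=\tau^{n+1}\sum_{\beta\in\Z/3}\frac{\w^{\alpha\beta}}{\theta}\,
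\vartheta_{n,\beta}(\tau).
\end{equation}
This is Poisson summation for the pairing $2\re(a\bar b)$ on $\C$. For this
pairing $\E$ has covolume $\sqrt3$ and dual $\theta^{-1}\E$, and the Fourier
transform of $a^ne^{-2\pi i|a|^2/\tau}$ is
$-i\tau(-\tau b)^ne^{2\pi i|b|^2\tau}$. What matters for us is that the
matrix $(\w^{\alpha\beta}/\theta)$ is unitary and independent of~$n$.

\begin{proof}[Proof of theorem~\ref{thm-function}]
Choose $j\in\{1,2,3\}$ with $j\equiv k$ modulo~3. Since $k\geq4$ we have
$j<k$. For $\phi\in W$ and $\alpha\in\Z/3$ define
\begin{equation}
\label{eq-series}
F_{\phi,\alpha}(z,\tau)=\sum_{0\neq a\in\alpha/\theta+\E}
a^{-j}\,\phi(az)\,e^{2\pi i|a|^2\tau}.
\end{equation}
The term indexed by $a$ has absolute value
\begin{equation}
\label{eq-size}
|a|^{-j}\,\|\phi\|(az)\,e^{-c|a|^2h/2}.
\end{equation}
Since $\|\phi\|$ is bounded, the series converges locally uniformly on $B$
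and its sum is holomorphic. We set
\[
\Psi=h^{1-j}\sum_{\alpha\in\Z/3}\ \sum_{\phi}|F_{\phi,\alpha}|^2,
\]
where $\phi$ runs over an orthonormal basis of $W$. For each $\alpha$ the
inner sum is independent of the basis. Because $h$ is concave, $-\log h$ is
plurisubharmonic. So each nonzero term $h^{1-j}|F_{\phi,\alpha}|^2$ is the
exponential of a plurisubharmonic function, and $\Psi$ is plurisubharmonic.
Property (b) and invariance under $(\aut E_8^\E)^k$ are immediate from the
corresponding properties of $W$.

Step 1: \emph{$\Psi$ is invariant under translations.} The translation
$P_{\lambda,t}$ preserves $h$ and sends $(z,\tau)$ to
$(z+\lambda,\ \tau-\ip{z}{\lambda}/\theta+t)$. We have $2\pi i/\theta=c$ and
$2\pi\im t=c|\lambda|^2/2$. So this substitution replaces $\phi$, in the term
of \eqref{eq-series} indexed by $a$, with $A_a\phi$, where
\[
A_a=e^{2\pi i|a|^2\re t}\,\pi_{a\lambda}.
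\]
This is a unitary operator on $W$, since $a\lambda\in\theta^{-1}\Lambda$. We
claim that $A_{a+b}=A_a$ for $b\in\E$. Write $|\lambda|^2=3n$, so that
$\re t\in\Z-n/2$. Also write $a\bar b=(x+y\w)/\theta$ with $x,y\in\Z$, so
that
\[
2\re(a\bar b)=y,\qquad 2\sqrt3\,\im(a\bar b)=y-2x.
\]
Replacing $a$ by $a+b$ increases $|a|^2$ by $|b|^2+y$, and so multiplies the
scalar factor of $A_a$ by $(-1)^{n(|b|^2+y)}$. By \eqref{eq-heisenberg}, on
$W$ we have
\[
\pi_{(a+b)\lambda}=e^{\pi in(y-2x)}\pi_{a\lambda}\pi_{b\lambda}
=(-1)^{n(y+|b|^2)}\pi_{a\lambda}.
\]
The two signs cancel, proving the claim. Therefore
$F_{\phi,\alpha}\circ P_{\lambda,t}=F_{A\phi,\alpha}$ with
$A=A_{\alpha/\theta}$. Since $A$ takes orthonormal bases to orthonormal
bases, $\Psi$ is unchanged.

Step 2: \emph{$\Psi$ is invariant under $\aut H$.} This group is generated by
$P_{0,1}$, $s$ and the scalar $\w$ on $H$. The last acts on $B$ in the same
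way as the scalar $\wbar$ on $\Lambda$, so only $s$ remains. It sends
$(z,\tau)$ to $(z/\tau,-1/\tau)$ and divides $h$ by $|\tau|^2$. Expand
$\phi=\sum_{d\geq k}\phi_d$ in homogeneous polynomials. Cauchy's estimate
gives $\sum_d|\phi_d(z)|\leq Ce^{2c|z|^2}$ for a constant $C$. So for fixed
$\tau$ and small $z$ we may rearrange \eqref{eq-series} to get
\[
F_{\phi,\alpha}(z,\tau)=\sum_{d\geq k}\phi_d(z)\,\vartheta_{d-j,\alpha}(\tau).
\]
Here every $d-j$ is positive; this is where we use $k\geq4$. Now
\eqref{eq-hecke} gives
\[
F_{\phi,\alpha}(z/\tau,-1/\tau)
=\tau^{1-j}\sum_{\beta\in\Z/3}\frac{\w^{\alpha\beta}}{\theta}\,
F_{\phi,\beta}(z,\tau)
\]
for small $z$, and hence on all of $B$. Thus $s$ multiplies
$\sum_\alpha|F_{\phi,\alpha}|^2$ by $|\tau|^{2-2j}$ and $h^{1-j}$ by
$|\tau|^{2j-2}$. This completes the proof of (a).

Step 3: \emph{property {\rm(c)} holds.} Take $\phi$ from
lemma~\ref{lem-sigma}. It suffices to show that
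\[
F_{\phi,1}(z^0,\tau)=\sum_{a\in1/\theta+\E}a^{-j}\sigma(a)^ke^{2\pi i|a|^2\tau}
\]
is nonzero when $h\geq1$. For each $a$ in the sum, $|\theta a|^2=1+3n$ for an
integer $n\geq0$. The terms with $n=0$ have $a=1/\theta$, $\w/\theta$ and
$\wbar/\theta$. Since $j\equiv k$ modulo~3, they are all equal to the same
nonzero number $\kappa$. The factor $\|\phi\|(az^0)=\|\sigma\|(a)^k$ in
\eqref{eq-size} is the same for all terms, because $\|\sigma\|$ is
$\E$-periodic. Also $c/2=\pi/\sqrt3>\log6$. So a term with $n\geq1$ has
absolute value at most $(1+3n)^{-1/2}\,6^{-n}|\kappa|$.

The number of Eisenstein integers of norm $1+3n$ is at most six times the
number of divisors of $1+3n$, and half of them are congruent to~1 modulo
$\theta$. So there are at most $6\sqrt{1+3n}$ terms for each $n$. Therefore
\[
|F_{\phi,1}(z^0,\tau)|\geq\Bigl(3-6\sum_{n\geq1}6^{-n}\Bigr)|\kappa|
=\tfrac95|\kappa|>0.\qedhere
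\]
\end{proof}

\section{Thinness of $\G_T$}
\label{sec-thin}

The following standard consequence of the maximum principle is what makes
$\Psi$ an obstruction to finite covolume.

\begin{lemma}
\label{lem-maximum}
Let $\G$ be a discrete group of finite covolume acting on the complex
$p$-ball, with $p\geq2$. Then every continuous $\G$-invariant
plurisubharmonic function is constant.
\end{lemma}

\begin{proof}
There is a $\G$-invariant family of open horoballs with disjoint closures,
possibly empty, whose complement has compact quotient. The function attains a
maximum on this complement. In suitable coordinates
$(z,\tau)\in\C^{p-1}\times\C$ as above, any one of the horoballs is
$\{h>C\}$. Fixing $\tau$ cuts it in a Euclidean ball of dimension $p-1>0$,
whose boundary lies in the complement of the horoballs. By the maximum
principle on these slices, the maximum already found is a global maximum. So
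the function is constant.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm-main}]
Part (1) is theorem~\ref{thm-10-chain}, and (4) is lemma~\ref{lem-twenty}.
Part (3) follows from lemma~\ref{lem-Y555}, because $Y_{555}$ is indefinite
and contains a 10-chain.

For (2), let $v$ be the hub and $C_1,\dots,C_k$ its branches. Let
$w_i\in C_i$ be the neighbor of $v$, and orient the edge from $w_i$ to $v$.
The Gram matrix of $C_i$ is realized by roots $m_w$ $(w\in C_i)$ in the $i$th
summand of $\Lambda=(E_8^\E)^k$. This is clear for chains with at most 4
nodes, and follows from \eqref{eq-null} for the 5-chain. For $Y_{111}$ one
uses $(0,1,1,1)$ and $\theta$ times the last three coordinate vectors, with
suitable signs. Since $\aut E_8^\E$ is transitive on roots, we may suppose
that $m_{w_i}=(-\theta,0,0,0)$. Then the roots
\begin{equation}
\label{eq-embedding}
r_v=f+\wbar e,\qquad r_{w_i}=m_{w_i}+e,\qquad r_w=m_w\text{ for all other }w
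\end{equation}
of $H\oplus\Lambda$ have the Gram matrix of $T$. Their complex span $V$
contains
\[
x=r_v-\theta^{-1}(r_{w_1}+\dots+r_{w_k}),
\]
which has norm $3-k<0$. A subspace of a Lorentzian space that contains a
negative-norm vector is nondegenerate. So $V$ is $L_T\otimes\C$, and $q=1$.
The $r_{w_i}$ are orthogonal, so $p\geq4$. Let $B_T\sset B$ be the ball of
$V$.

The triflection in $r_v$ lies in $\aut H$. By \eqref{eq-parallel}, each of
the other generators is a translation times an element of $(\aut E_8^\E)^k$.
So the function $\Psi$ of theorem~\ref{thm-function} restricts to a
$\G_T$-invariant plurisubharmonic function on $B_T$. The point represented by
$x$ has every $z_i=(1,0,0,0)$ and $h=k-3\geq1$, so $\Psi$ is positive there.

Now let $C_i$ be a smallest branch. Since $k\geq4$ and $T\neq Y_{1111}$, the
tree $T-C_i$ properly contains $Y_{111}$. So the span of its roots contains a
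negative-norm vector. This represents a point of $B_T$ with $z_i=0$, and
$\Psi$ vanishes there. Hence $\Psi$ is nonconstant on $B_T$, and $\G_T$ has
infinite covolume by lemma~\ref{lem-maximum}. The arithmetic group $\aut L_T$
has finite covolume, so $\G_T$ has infinite index in it.

For density we use a theorem of Carlson and Toledo \cite[sec.~7]{CT}. Suppose
a subgroup of ${\rm U}(p,q)$, with $p+q>1$, is generated by the triflections
in a set of positive-norm vectors that spans the space and forms a single
orbit. Their theorem says that the subgroup is finite or has Zariski dense
image in ${\rm PU}(p,q)$. It applies to the $\G_T$-orbit of $r_v$, which
contains a unit multiple of every $r_w$ because $T$ is connected. If $\G_T$
were finite it would fix a point of $B_T$. The corresponding negative line
would be orthogonal to every $r_w$, which is impossible. So $\G_T$ is thin.
\end{proof}

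\begin{remark}
If $q=1$ and $T$ has a hub of valence at most~3, then \eqref{eq-embedding}
embeds $L_T$ in $L_{13,1}$. So if $q=1$, $T$ has a hub, and $\G_T$ has finite
covolume, then $p\leq13$. The theorem of Basak and Allcock shows that this
bound is attained.
\end{remark}

\begin{remark}
Here are the lattices in the examples following theorem~\ref{thm-main}. The
tree $Y_{556}$ contains a 12-chain and a 4-chain not joined to it. They span
a lattice $K$ of signature $(14,2)$ and determinant $3^6\cdot3^2$, so
$K^\#=K$. The null vectors of the two short arms are proportional in $L_T$,
so $L_T$ has rank 16 and equals $K$. For $Y_{5551}$ and $Y_{5555}$, the roots
\eqref{eq-embedding} span $H\oplus(E_8^\E)^2\oplus\theta\E$ and $L_{17,1}$
respectively.
\end{remark}

\begin{remark}
Theorem~\ref{thm-main} covers every tree properly containing $Y_{555}$, but
not every tree. It leaves finitely many with $q=1$, such as $Y_{553}$, and
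those with $q\geq2$ that have no 10-chain. It also does not decide whether
the triflections in \emph{all} the roots of $L_{17,1}$ generate a subgroup of
finite index in $\aut L_{17,1}$.
\end{remark}

\end{document}
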